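\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\TT}{\mathbb T}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\bp}{\mathbf p}
\newcommand{\bq}{\mathbf q}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Bohnenblust--Hille constants in dimension two]
{Exact Bohnenblust--Hille and Sidon constants in complex dimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Bohnenblust--Hille inequality, Hardy--Littlewood inequality,
Sidon constant, multilinear forms, Rudin--Shapiro polynomials}
\subjclass[2020]{46G25, 43A46 (primary), 32A05, 42A05, 81P40 (secondary)}

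\begin{abstract}
Let $B_{m,n}$ be the least constant such that every complex $m$-linear form
$T$ on $\ell_\infty^n$, with coefficients $a_\alpha$, satisfies
$$\Big(\sum_\alpha |a_\alpha|^{\frac{2m}{m+1}}\Big)^{\frac{m+1}{2m}}
\le B_{m,n}\|T\|.$$
It is an open question whether $B_{m,n}$ can exceed $1$. We settle the case
$n=2$ in all degrees: $B_{m,2}=1$. In this dimension we also compute the best
constant for every mixed norm of the coefficients, and we show that the
Hardy--Littlewood inequalities hold with constant $1$. In particular, the Sidon
constant of $\{0,1\}^m\subset\ZZ^m$ is exactly $2^{(m-1)/2}$, and the
Golay--Rudin--Shapiro polynomials attain it.
\end{abstract}

\maketitle

\section{Introduction}

In 1930 Littlewood \cite{Li} proved that the coefficients of a bounded bilinear
form on $c_0$ are $\frac43$-summable. A year later Bohnenblust and Hille
\cite{BH} extended his theorem to all degrees, as a step in their solution of
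Bohr's problem on the absolute convergence of Dirichlet series. Let $T$ be a
complex $m$-linear form on $\ell_\infty^n$, with coefficients
$a_\alpha=T(e_{\alpha_1},\dots,e_{\alpha_m})$, and let $B_{m,n}$ and $S_{m,n}$
be the best constants in
\begin{equation}\label{BH}
\Big(\sum_\alpha |a_\alpha|^{\frac{2m}{m+1}}\Big)^{\frac{m+1}{2m}}
\le B_{m,n}\|T\|,
\qquad
\sum_\alpha|a_\alpha|\le S_{m,n}\|T\|.
\end{equation}
The \emph{Bohnenblust--Hille inequality} says that $B_m=\sup_n B_{m,n}$ is
finite. The number $S_{m,n}$ is the \emph{Sidon constant} of the $m$-linear
monomials.

The size of such constants became a subject of its own when Defant, Frerick,
Ortega-Cerd\`a, Ouna\"ies and Seip \cite{DFOOS} used it to find the order of the
Bohr radius of the polydisc. Bayart, Pellegrino and Seoane-Sep\'ulveda
\cite{BPS} then proved that $B_m\le Cm^{(1-\gamma)/2}$, where $\gamma$ is
Euler's constant.

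Much less is known from below. For real scalars the corresponding constant is
at least $2^{1-1/m}$ \cite{DMPS}. For complex homogeneous polynomials,
Pellegrino and Teixeira recently showed that the lower limit of the constants
is at least $2$ \cite{PT1}, and they characterized, in large degree, the sets
of a given number of monomials on which the constant is $1$ \cite{PT2}. For
complex multilinear forms, however, we know of no lower bound other than
$B_m\ge1$. This leaves the following question:

\smallskip
{\sl Does the first inequality in \eqref{BH} hold with constant $1$?}
\smallskip

\noindent
Arunachalam, Dutt, Escudero Guti\'errez and Palazuelos \cite{ADEP} proved that
it does if $\|T\|$ is replaced by the larger completely bounded norm.

A positive answer in a given dimension also determines the Sidon constant.
Indeed, Bohnenblust and Hille built, from Fourier matrices, forms with
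unimodular coefficients and norm at most $n^{(m+1)/2}$. Together with the
inequalities of H\"older and Bessel, these results give the following bounds.

\begin{theorem}[\cite{BH,BPS}]\label{known}
For all $m,n\ge1$,
$$1\le \frac{S_{m,n}}{n^{(m-1)/2}}\le B_{m,n}
\le\min\big\{\sqrt n,\;Cm^{(1-\gamma)/2}\big\}.$$
\end{theorem}

For $m=n=2$ the lower bound is the true value. This follows from Tonge's
theorem \cite{To} that the complex Grothendieck inequality for $2\times2$
matrices holds with constant $1$. We are not aware of an exact value of
$B_{m,n}$ or $S_{m,n}$ for any $m\ge3$ and $n\ge2$. Exact Sidon constants are
rare in general; see \cite{Ne} for the difficulties already raised by the set
$\{0,1,2,3\}$.

We answer the question for $n=2$ and every $m$. The case $n\ge3$ remains open,
and Remark~\ref{limits} shows where the argument stops. We treat at once the
mixed norms $|a|_{\bq}$, $\bq=(q_1,\dots,q_m)$, which appear in the anisotropic
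form of the inequality \cite{ABPS} and are recalled in
Section~\ref{preliminaries}. Put
$$\sigma(\bq)=\sum_{j=1}^m\max\Big\{\frac1{q_j}-\frac12,\;0\Big\}.$$

\begin{theorem}\label{main}
Let $m\ge1$ and $\bq\in[1,\infty]^m$. The least constant $C(\bq)$ such that
$|a|_{\bq}\le C(\bq)\|T\|$ for every complex $m$-linear form $T$ on
$\ell_\infty^2$ is
$$
C(\bq)=\begin{cases}
1&\text{if (I): }\ \sigma(\bq)\le\frac12,\\[2pt]
2^{\sigma(\bq)-\frac12}&\text{if (II): }\ \sigma(\bq)\ge\frac12.
\end{cases}
$$
In particular, for every $m$,
$$B_{m,2}=1\qquad\text{and}\qquad S_{m,2}=2^{(m-1)/2}.$$
\end{theorem}

The counterpart of \eqref{BH} for $\ell_p$ spaces is the
\emph{Hardy--Littlewood inequality} \cite{HL,Pr,DS}. For
$\bp=(p_1,\dots,p_m)$ write $s(\bp)=\sum_j1/p_j$. If $s(\bp)<1$, the
coefficients of a bounded form on $\ell_{p_1}\times\dots\times\ell_{p_m}$ are
$\rho$-summable, where
\begin{equation}\label{rho}
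\rho=\frac{2m}{m+1-2s(\bp)}\quad\text{if }s(\bp)\le\tfrac12,
\qquad
\rho=\frac1{1-s(\bp)}\quad\text{if }\tfrac12\le s(\bp)<1.
\end{equation}
In dimension two the constant is again $1$, in both ranges.

\begin{theorem}\label{mainHL}
Let $\bp\in[1,\infty]^m$ with $s(\bp)<1$, and let $\rho$ be given by
\eqref{rho}. Every complex $m$-linear form $T$ on
$\ell_{p_1}^2\times\dots\times\ell_{p_m}^2$ satisfies
$$\Big(\sum_\alpha|a_\alpha|^\rho\Big)^{1/\rho}\le\|T\|.$$
Moreover, $|a|_{\bq}\le\|T\|$ whenever $\sigma(\bq)+s(\bp)\le\frac12$. The
constant $1$ is optimal in both inequalities.
\end{theorem}

The lower bounds come from the classical polynomials of Golay, Rudin and
Shapiro \cite{Go,Ru,Sh}. For upper bounds one usually evaluates $T$ at random
points and applies Khinchin's inequality, which costs a factor for each
variable. We choose the variables one after another instead. A variable on the
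circle has enough freedom to keep one real mean unchanged without decreasing a
second one, so two sums of squares can be controlled with no loss. An entropy
computation then gives all the exponents.

The paper has four further sections. Section~\ref{preliminaries} fixes notation
and collects the facts on entropy that we need. The lower bounds are proved in
Section~\ref{lower} and the upper bounds in Section~\ref{upper}.
Section~\ref{consequences} gives applications to flat polynomials, Dirichlet
polynomials and XOR games.

\section{Preliminaries}\label{preliminaries}

All spaces are complex. We denote the unit circle by $\TT$, and integrals over
$\TT^N$ are taken with respect to normalized Haar measure. The coordinates of
$\CC^2$ are indexed by $0$ and $1$, so an $m$-linear form on $\CC^2$ reads
$$T(x^1,\dots,x^m)=\sum_{\alpha\in\{0,1\}^m}
a_\alpha\,x^1_{\alpha_1}\cdots x^m_{\alpha_m}.$$
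We write $\|T\|_{\bp}$ for its norm on
$\ell_{p_1}^2\times\dots\times\ell_{p_m}^2$, and $\|T\|_\infty$ if all $p_j$
are infinite.

A polynomial is \emph{multiaffine} if its degree in each variable is at most
one. To the array $a=(a_\alpha)$ we associate the multiaffine polynomial
$$P_a(z)=\sum_{\alpha\in\{0,1\}^m}a_\alpha z^\alpha
=T\big((1,z_1),\dots,(1,z_m)\big).$$
By the maximum principle, $\|T\|_\infty$ is attained at vectors with unimodular
coordinates. Dividing each $x^j$ by $x^j_0$, we get
\begin{equation}\label{torus}
\|T\|_\infty=\|P_a\|_\infty:=\max_{z\in\TT^m}|P_a(z)|.
\end{equation}
Hence $S_{m,2}$ is the Sidon constant of the subset $\{0,1\}^m$ of $\ZZ^m$.

For $\bq\in[1,\infty]^m$ the mixed norm of $a$ is
$$|a|_{\bq}=\bigg(\sum_{\alpha_1}\Big(\sum_{\alpha_2}\cdots
\Big(\sum_{\alpha_m}|a_\alpha|^{q_m}\Big)^{q_{m-1}/q_m}\cdots
\Big)^{q_1/q_2}\bigg)^{1/q_1},$$
with a maximum in place of a sum wherever an exponent is infinite. If all $q_j$
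equal $q$, this is the $\ell_q$ norm $|a|_q$. For $1\le j\le m$ we also put
$$L_j(a)=\Big(\sum_{\alpha:\,\alpha_j=0}|a_\alpha|^2\Big)^{1/2}
+\Big(\sum_{\alpha:\,\alpha_j=1}|a_\alpha|^2\Big)^{1/2}.$$

The entropy of a random variable $X$ with finitely many values is
$$H(X)=-\sum_x\PP(X=x)\log\PP(X=x).$$
For a random element $X=(X_1,\dots,X_m)$ of $\{0,1\}^m$ we write
$$H_j=H(X_j),\qquad h_j=H(X_j\mid X_1,\dots,X_{j-1}),\qquad H_*=\max_jH_j.$$
The chain rule and the monotonicity of entropy under conditioning give
\begin{equation}\label{entropy}
0\le h_j\le H_j\le H_*\le\log2,\qquad H_*\le H(X)=\sum_{j=1}^mh_j.
\end{equation}
We say that $X$ is \emph{carried} by an array $b$ if $b_X\neq0$ almost surely.

Translating inequalities for norms into inequalities for entropies is a
standard device; see for instance \cite{Fr}. It rests on the Gibbs variational
principle, which we use in the following form.

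\begin{remark}\label{gibbs}
Let $b=(b_i)$ be a nonzero finite family of scalars and $1\le q\le\infty$.
Every random index $Y$ carried by $b$ satisfies
$$\EE\log|b_Y|+\frac{H(Y)}q\le\log|b|_q,$$
and equality holds for some such $Y$.
\end{remark}

\begin{proof}
Let $\nu_i=\PP(Y=i)$. For $q<\infty$ the left side equals
$\frac1q\EE\log(|b_Y|^q/\nu_Y)$, and Jensen's inequality applies. There is
equality if $\nu_i$ is proportional to $|b_i|^q$. For $q=\infty$ the inequality
is clear, with equality if $Y$ is a constant index at which $|b_i|$ is maximal.
\end{proof}

\begin{lemma}\label{variational}
Let $a$ be a nonzero array indexed by $\{0,1\}^m$.
\begin{itemize}
\item[(1)] For every $\bq\in[1,\infty]^m$ there is an $X$ carried by $a$ with
$$\log|a|_{\bq}=\EE\log|a_X|+\sum_{j=1}^m\frac{h_j}{q_j}.$$
\item[(2)] For every $X$ carried by $a$ and every $j$,
$$\EE\log|a_X|+\frac{H(X)}2+\frac{H_j}2\le\log L_j(a).$$
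\end{itemize}
\end{lemma}

\begin{proof}
We prove (1) by induction on $m$, the case $m=1$ being Remark~\ref{gibbs}. Let
$b_i$ be the $(q_2,\dots,q_m)$ mixed norm of the slice $\alpha_1=i$, so that
$|a|_{\bq}=|b|_{q_1}$. Choose $X_1$ carried by $b$ with
$$\log|b|_{q_1}=\EE\log b_{X_1}+\frac{h_1}{q_1}.$$
Conditionally on $X_1=i$, give $(X_2,\dots,X_m)$ the law that the induction
hypothesis provides for the $i$-th slice. Averaging over $i$, we obtain
$\EE\log b_{X_1}=\EE\log|a_X|+\sum_{j\ge2}h_j/q_j$, and (1) follows.

For (2), let $c_i$ be the $\ell_2$ norm of the slice $\alpha_j=i$. Apply
Remark~\ref{gibbs} with $q=2$ conditionally on $X_j=i$ and average over $i$.
This gives
$$\EE\log|a_X|+\frac{H(X)-H_j}2\le\EE\log c_{X_j}.$$
The same remark with $q=1$ gives
$\EE\log c_{X_j}+H_j\le\log(c_0+c_1)=\log L_j(a)$. Now add the two
inequalities.
\end{proof}

\section{Lower bounds}\label{lower}

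Define multiaffine polynomials by $F_0=G_0=1$ and
$$F_k=F_{k-1}+z_kG_{k-1},\qquad G_k=F_{k-1}-z_kG_{k-1}.$$
This is the Golay--Rudin--Shapiro recursion, with a new variable at each step.
It is also the case $n=2$ of the construction in \cite{BH}. By induction,
\begin{equation}\label{RS}
F_k(z)=\sum_{\alpha\in\{0,1\}^k}
(-1)^{\alpha_1\alpha_2+\dots+\alpha_{k-1}\alpha_k}z^\alpha,
\end{equation}
and $G_k$ is obtained from $F_k$ by changing the sign of $z_k$. The
parallelogram law shows that $|F_k|^2+|G_k|^2=2^{k+1}$ on $\TT^k$. Therefore
\begin{equation}\label{RSnorm}
\|F_k\|_\infty\le2^{(k+1)/2}.
\end{equation}

\begin{proof}[Proof of the lower bounds in Theorems \ref{main} and \ref{mainHL}]
For a single monomial all the norms involved equal $1$, so none of the
constants is smaller than $1$. It remains to consider case (II) of
Theorem~\ref{main}. Let $J=\{j:q_j<2\}$ and $k=|J|\ge1$. Take for $P_a$ the
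polynomial $F_k$ in the variables $(z_j)_{j\in J}$. Then $|a_\alpha|=1$ if
$\alpha$ vanishes outside $J$, and $a_\alpha=0$ otherwise. Consequently
$$|a|_{\bq}=\prod_{j\in J}2^{1/q_j}=2^{\sigma(\bq)+k/2}.$$
By \eqref{torus} and \eqref{RSnorm}, $C(\bq)\ge2^{\sigma(\bq)-1/2}$.
\end{proof}

\section{Upper bounds}\label{upper}

We first bound $L_j(a)$ with constant $1$, which is the only place where
complex scalars are needed. We then turn this bound into an entropy
inequality, from which the different cases follow.

\subsection{Two means at one point}

Let $\mathcal T_N$ be the space of real-valued trigonometric polynomials on
$\TT^N$ whose frequencies lie in $\{-1,0,1\}^N$.

\begin{lemma}\label{twomeans}
For all $u,v\in\mathcal T_N$ there is a point $z\in\TT^N$ such that
$$u(z)=\int_{\TT^N}u\qquad\text{and}\qquad v(z)\ge\int_{\TT^N}v.$$
\end{lemma}

\begin{proof}
We use induction on $N$; for $N=0$ there is nothing to prove. Integrating out
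all variables but the first leaves two elements of $\mathcal T_1$. Hence there
are $\lambda,\mu\in\CC$ such that, for all $\zeta\in\TT$,
\begin{align*}
\int_{\TT^{N-1}}u(\zeta,w)\,dw&=\int_{\TT^N}u+\re(\lambda\zeta),\\
\int_{\TT^{N-1}}v(\zeta,w)\,dw&=\int_{\TT^N}v+\re(\mu\zeta).
\end{align*}
Choose $\zeta\in\TT$ with $\re(\lambda\zeta)=0$. The point $-\zeta$ has the
same property, so we may assume in addition that $\re(\mu\zeta)\ge0$. The
functions $u(\zeta,\cdot)$ and $v(\zeta,\cdot)$ belong to $\mathcal T_{N-1}$.
The first has the same mean as $u$, and the mean of the second is at least that
of $v$. Apply the induction hypothesis to them.
\end{proof}

This is the method of conditional expectations \cite{ES} with one exact
constraint added. Similar sequential arguments are known when each variable
ranges over the whole sphere of a Hilbert space. They appear in the local
discrimination of two orthogonal states \cite{WSHV}, and in the proof that the
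product numerical range of a matrix contains its normalized trace \cite{PGM}.
On the torus the second condition cannot be made an equality, as the example
$u=\re z$, $v=\operatorname{Im}z$ shows. The inequality is all that we need.

\begin{lemma}\label{mixed}
For every array $a$ indexed by $\{0,1\}^m$ and every $j$,
$$L_j(a)\le\|P_a\|_\infty.$$
\end{lemma}

\begin{proof}
Write $P_a=f+z_jg$, where $f$ and $g$ are multiaffine polynomials in the other
$m-1$ variables. By Parseval's identity, $L_j(a)=\|f\|_2+\|g\|_2$, with norms
taken in $L^2(\TT^{m-1})$.

The frequencies of $|f|^2$ and $|g|^2$ are differences of elements of
$\{0,1\}^{m-1}$. Thus $u=|f|^2-|g|^2$ and $v=|f|^2+|g|^2$ belong to
$\mathcal T_{m-1}$. Let $w\in\TT^{m-1}$ be the point given by
Lemma~\ref{twomeans}. Then
$$|f(w)|^2=\frac{v(w)+u(w)}2\ge\|f\|_2^2,\qquad
|g(w)|^2=\frac{v(w)-u(w)}2\ge\|g\|_2^2.$$
Finally, choose $z_j\in\TT$ with $|f(w)+z_jg(w)|=|f(w)|+|g(w)|$. At the
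resulting point $|P_a|\ge\|f\|_2+\|g\|_2$.
\end{proof}

\subsection{An entropy inequality}

\begin{lemma}\label{master}
Let $T\ne0$ be an $m$-linear form on $\CC^2$ with coefficients $a$, and let
$\bp,\bq\in[1,\infty]^m$. There is a random element $X$ of $\{0,1\}^m$ such
that
\begin{equation}\label{mastereq}
\log\frac{|a|_{\bq}}{\|T\|_{\bp}}\le
\sum_{j=1}^m\Big(\frac1{q_j}-\frac12\Big)h_j+\Big(s(\bp)-\frac12\Big)H_*.
\end{equation}
\end{lemma}

\begin{proof}
Take $X$ as in Lemma~\ref{variational}(1). For $1\le k\le m$ and
$i\in\{0,1\}$ put
$$r_{k,i}=\PP(X_k=i)^{1/p_k}\ \text{ if }p_k<\infty,\qquad
r_{k,i}=1\ \text{ if }p_k=\infty,$$
and let $b_\alpha=a_\alpha r_{1,\alpha_1}\cdots r_{m,\alpha_m}$. For
$z_k\in\TT$ the vector $(r_{k,0},r_{k,1}z_k)$ has norm one in $\ell_{p_k}^2$.
Evaluating $T$ at these vectors gives $\|P_b\|_\infty\le\|T\|_{\bp}$.

The variable $X$ is also carried by $b$, and $\EE\log r_{k,X_k}=-H_k/p_k$.
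Hence
$$\EE\log|b_X|=\EE\log|a_X|-\sum_{k=1}^m\frac{H_k}{p_k}
\ge\EE\log|a_X|-s(\bp)H_*.$$
Choose $j$ with $H_j=H_*$. Applying Lemma~\ref{mixed} and
Lemma~\ref{variational}(2) to $b$, we find
$$\log\|T\|_{\bp}\ge\log L_j(b)
\ge\EE\log|a_X|+\frac{H(X)}2+\Big(\frac12-s(\bp)\Big)H_*.$$
Subtract this from the identity in Lemma~\ref{variational}(1) and use
$H(X)=\sum_jh_j$.
\end{proof}

Since $0\le h_j\le H_*$, the sum in \eqref{mastereq} is at most
$\sigma(\bq)H_*$. Therefore
\begin{equation}\label{simple}
\log\frac{|a|_{\bq}}{\|T\|_{\bp}}\le
\Big(\sigma(\bq)+s(\bp)-\frac12\Big)H_*,
\qquad\text{where }0\le H_*\le\log2.
\end{equation}

\subsection{The case $s(\bp)=0$}

\begin{proof}[Proof of the upper bounds in Theorem \ref{main}]
In case (I) the right side of \eqref{simple} is at most $0$. In case (II) it is
at most $(\sigma(\bq)-\frac12)\log2$. With Section~\ref{lower}, this proves the
formula for $C(\bq)$.

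If all $q_j$ equal $\frac{2m}{m+1}$, then $\sigma(\bq)=\frac12$, and so
$B_{m,2}=1$. If all $q_j$ equal $1$, then $\sigma(\bq)=\frac m2$, and so
$S_{m,2}=2^{(m-1)/2}$.
\end{proof}

\subsection{The case $s(\bp)\le\frac12$}

\begin{proof}[Proof of Theorem \ref{mainHL} for $s(\bp)\le\frac12$]
If $\sigma(\bq)+s(\bp)\le\frac12$, then \eqref{simple} gives
$|a|_{\bq}\le\|T\|_{\bp}$. This condition holds for $\bq=(\rho,\dots,\rho)$,
because $\rho\le2$ and
$$\sigma(\bq)=m\Big(\frac{m+1-2s(\bp)}{2m}-\frac12\Big)=\frac12-s(\bp).
\qedhere$$
\end{proof}

\subsection{The case $\frac12<s(\bp)<1$}

\begin{proof}[Proof of Theorem \ref{mainHL} for $\frac12<s(\bp)<1$]
Now $\rho>2$. Take $\bq=(\rho,\dots,\rho)$. The sum in \eqref{mastereq} equals
$(\frac1\rho-\frac12)H(X)$. Its coefficient is negative, and $H(X)\ge H_*$ by
\eqref{entropy}. Consequently
$$\log\frac{|a|_\rho}{\|T\|_{\bp}}
\le\Big(\frac1\rho+s(\bp)-1\Big)H_*=0.\qedhere$$
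\end{proof}

\begin{remark}\label{limits}
Lemma~\ref{mixed} needs both complex scalars and dimension two. The form
$x_0y_0+x_0y_1+x_1y_0-x_1y_1$ has real norm $2$, while $L_1(a)=2\sqrt2$.

As for the dimension, let $\omega=e^{2\pi i/3}$ and consider
$$T(x,y)=\sum_{k=0}^2x_k(y_0+\omega^ky_1)$$
on $\ell_\infty^3\times\ell_\infty^2$. Its norm is the maximum of
$2\sum_{k=0}^2|\cos(t+k\pi/3)|$. This function has period $\pi/3$ and equals
$4\cos t$ for $|t|\le\pi/6$, so $\|T\|=4$. The Euclidean norms of the three
rows add up to $3\sqrt2>4$. Thus the lemma fails for three slices. The example
does not answer the question of the introduction, since
$|a|_{4/3}=6^{3/4}<4$.
\end{remark}

\section{Some consequences}\label{consequences}

In one variable, Kahane \cite{Ka} constructed polynomials with unimodular
coefficients whose supremum norm is asymptotic to their $L^2$ norm. For
multiaffine polynomials, the factor $\sqrt2$ in \eqref{RSnorm} cannot be
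improved in any number of variables.

\begin{corollary}
Let $m\ge1$. If $|a_\alpha|=1$ for all $\alpha\in\{0,1\}^m$, then
$$\|P_a\|_\infty\ge\sqrt2\,\|P_a\|_2.$$
Equality holds for $F_m$.
\end{corollary}

\begin{proof}
Theorem~\ref{main} and \eqref{torus} give
$2^m\le2^{(m-1)/2}\|P_a\|_\infty$, and $\|P_a\|_2=2^{m/2}$. For $F_m$ the
reverse inequality is \eqref{RSnorm}.
\end{proof}

\begin{corollary}
Let $N>1$ be squarefree, with $\tau(N)$ divisors. For all complex numbers
$c_d$,
$$\sum_{d\mid N}|c_d|\le\sqrt{\frac{\tau(N)}2}\;
\sup_{t\in\mathbb R}\Big|\sum_{d\mid N}c_d\,d^{-it}\Big|,$$
and the constant is optimal for each such $N$.
\end{corollary}

\begin{proof}
Let $\pi_1,\dots,\pi_m$ be the prime factors of $N$. Its divisors correspond to
the elements of $\{0,1\}^m$, so $\tau(N)=2^m$. By Kronecker's theorem the curve
$(\pi_1^{-it},\dots,\pi_m^{-it})$ is dense in $\TT^m$. The best constant is
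therefore $S_{m,2}$.
\end{proof}

Montanaro \cite{Mo} used the real Bohnenblust--Hille inequality to bound from
below the classical bias of XOR games. Our result gives a sharp bound for
entangled players. An $m$-player XOR game with binary questions is described by
a real array $(a_\alpha)_{\alpha\in\{0,1\}^m}$ with $|a|_1=1$. The questions
$\alpha$ are asked with probability $|a_\alpha|$, and the players win if the
product of their answers $\pm1$ is the sign of $a_\alpha$. The
\emph{entangled bias} is
$$\beta^*(a)=\sup\Big\|\sum_\alpha a_\alpha\,
A^1_{\alpha_1}\otimes\dots\otimes A^m_{\alpha_m}\Big\|,$$
where $A^j_0,A^j_1$ range over self-adjoint unitaries on finite-dimensional
Hilbert spaces.

\begin{corollary}
Every $m$-player XOR game with binary questions has entangled bias at least
$2^{-(m-1)/2}$. Equality holds for the game with uniform questions and signs
$(-1)^{\alpha_1\alpha_2+\dots+\alpha_{m-1}\alpha_m}$.
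\end{corollary}

\begin{proof}
Werner and Wolf \cite{WW} proved that $\beta^*(a)=\|P_a\|_\infty$ for every
real array $a$ indexed by $\{0,1\}^m$. The lower bound now follows from
Theorem~\ref{main}, and the equality from \eqref{RS} and \eqref{RSnorm}.
\end{proof}

\end{document}
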